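\documentclass[aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Range of the crystal-termination effect\\ and origin of derivative-like lineshapes in surface optical spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for any finite-range tight-binding semiconductor with nonmetallic surfaces, that the surface optical response computed on a slab converges exponentially with thickness. We find the best possible general rate for small broadening $\gamma$: it is $2\gamma/w$, where $w$ is the sum of two bulk band velocities. We then show that a long-range crystal-termination effect exists at those critical points, saddle points included, where electron and hole share a nonzero velocity $v$ normal to the surface. It decays as the inverse square root of the depth, down to $v/\gamma$. Its lineshape is the energy derivative of the bulk spectrum, with a coefficient given exactly by the electron and hole reflection amplitudes. For a solvable cubic crystal we find the fraction of the resulting reflectance anisotropy that a slab of given thickness recovers.
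\end{abstract}
\maketitle

\section{Introduction}

Reflectance Anisotropy Spectroscopy (RAS) and Surface Differential Reflectance isolate the small part of the reflectance which is due to a surface. Their spectra often have structures at the critical points of the bulk, and they are usually interpreted through calculations on thin slabs. It is therefore important to know the depth at which these structures originate. In this paper we study this question analytically, within one-electron theory.

In 1996 Rossow, Mantese and Aspnes \cite{rossow} pointed out that many spectra resemble the energy derivative of the bulk dielectric function. In 1997 Uwai and Kobayashi \cite{UK} attributed bulk-related features to the termination of the bulk wavefunctions, an effect which could reach far below the surface. Del Sole and Onida (DO) \cite{DO} tested this idea numerically on GaAs(110) and (100), and found slabs of 20--30~\AA\ sufficient. They argued that at saddle points the termination is felt only over about a lattice constant, and suggested that their conclusion holds for a wide class of semiconductors. They traced derivative-like lineshapes to the nonconservation of normal momentum, which they modeled by an adjustable broadening and shift. Later calculations \cite{schmidt,castillo} also located anisotropies in the uppermost layers. Recently Gro{\ss}mann {\it et al.} \cite{grossmann}, including excitons, found that apparently bulk-related features can be localized at the surface. All these calculations concern particular surfaces and finite slabs.

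General error bounds are known in other settings. For one electron in a localized potential, Dupuy and Levitt \cite{DL} bounded the error due to a box of size $L$ by $C\gamma^{-2}e^{-c\gamma L}$, with an unspecified $c$. Wang {\it et al.} \cite{wang} bounded finite-size errors for local observables far from the boundaries, and Bulanchuk \cite{bulanchuk} argued that the largest group velocity controls the convergence of bulk conductivities. We prove here a bound for the surface term itself, for arbitrary reconstructions, with the optimal exponent.

Analytic treatments of the termination \cite{delsole,braginsky} have dealt with band extrema, where the carriers are at rest. At an interband critical point, however, electron and hole velocities need only be equal. We show that when their common normal component is not zero the estimate of DO fails, and we obtain the range, lineshape and strength of the effect. Mantese {\it et al.} \cite{mantese} had connected derivative-like spectra with evolving wave packets, localized by the finite penetration of light. Our mechanism works in a uniform field. It is the interband analogue of the wall effects known in metal films \cite{fuchs} and atomic vapors \cite{schuurmans}.

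A cubic crystal whose whole spectrum can be treated analytically will serve as a test case.

\section{Theory}

We set $\hbar=1$ and measure depths in units of the stacking period. Layers are labeled by $n$, $k$ is the normal wavevector, and $\langle\cdots\rangle$ is the average over the wavevector $q$ in the surface Brillouin zone. The bulk Hamiltonian $H_0$ has finitely many orbitals per cell and finite range, and $h(q,k)$ is its Bloch matrix. Light couples to a periodic Hermitian operator $P_0$ of finite range, such as a component of the velocity or of the intra-atomic dipole.

We create surfaces by a {\it cut}. This is a Hermitian change of $H_0$ and $P_0$, smooth in $q$ and confined to the layers $-n_0<n\le n_0$, which removes all matrix elements between $n\le0$ and $n\ge1$. It is otherwise arbitrary, so it can describe two different relaxed and reconstructed surfaces. Adsorbates are included by adding uncoupled dark orbitals to the bulk cell. The index $S=0,1,2,12$ denotes the bulk, the cut crystal, the crystal with the cut translated by $L\ge2n_0$ layers, and the crystal with both cuts. The last consists of two half-spaces and a slab of $L$ layers. We assume that the Fermi level $\mu$ keeps a distance from all these spectra which is bounded below independently of $q$ and $L$.

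Let $\Pi_n$ project on layer $n$, and let $P^{(n)}=(\Pi_nP+P\Pi_n)/2$. At the complex frequency $z=\omega+i\gamma$, the response of layer $n$ to a uniform field is
\begin{equation}\label{chi}
\chi_n(z)=\Big\langle\sum_{c,v}\Big[\frac{P^{(n)}_{vc}P_{cv}}{E_c-E_v-z}+\frac{P_{vc}P^{(n)}_{cv}}{E_c-E_v+z}\Big]\Big\rangle ,
\end{equation}
where $c$ and $v$ run over empty and filled states. Its bulk value is $\chi_b$. The responses of the two surfaces of the cut crystal are
\[
\alpha=\sum_{n\ge1}(\chi_n-\chi_b),\qquad \alpha'=\sum_{n\le0}(\chi_n-\chi_b).
\]
Up to a common constant, $\chi_b$ is $\varepsilon_b-1$, and $\alpha$ is the product $d(\varepsilon_s-\varepsilon_b)$ which enters the normal-incidence reflectance of the three-layer model \cite{MA},
\begin{equation}\label{refl}
\frac{\Delta R}{R}=\frac{4\omega}{c}\,{\rm Im}\,\frac{d(\varepsilon_s-\varepsilon_b)}{\varepsilon_b-1}.
\end{equation}
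(If $P$ is a velocity, one must also add the diamagnetic term and divide by $z^2$.) A slab calculation gives the sum $X_L$ of $\chi_n$ over the slab. Its error is
\begin{equation}
\delta_L=X_L-L\chi_b-\alpha-\alpha' .
\end{equation}

Let $G_S(E)=(E-H_S)^{-1}$, and let $Y_S$ be the sum of $\chi_n-\chi_b$ over all layers of system $S$. Then
\begin{equation}\label{contour}
Y_S=-\frac1{2\pi i}\sum_\pm\Big\langle\oint dE\,\Tr\big[P_SG_S(E\pm z)P_SG_S(E)-P_0G_0(E\pm z)P_0G_0(E)\big]\Big\rangle .
\end{equation}
The contour is a counterclockwise rectangle within $|{\rm Im}\,E|<\gamma$, which crosses the real axis at $\mu$ and at a fixed energy below all spectra. To check Eq.~(\ref{contour}), one takes residues at the filled levels. Terms with two filled levels cancel between the two signs, and the others give Eq.~(\ref{chi}). The operator in brackets has finite rank, bounded independently of $L$, so the layer sums converge. Since $Y_1=Y_2=\alpha+\alpha'$ and $Y_{12}=X_L-L\chi_b+\alpha+\alpha'$, we have
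\begin{equation}\label{incl}
\delta_L=Y_{12}-Y_1-Y_2 .
\end{equation}

\section{Results}

We begin with the convergence in slab thickness. Let $v_o$ and $v_m$ be positive upper bounds on the normal velocity $|\partial E/\partial k|$ of the occupied bulk bands and of all bulk bands, respectively. Put $w=v_o+v_m$.

{\bf Result 1.} {\it For every $0<\epsilon<1$ there are constants $C$ and $\gamma_0>0$ such that
\begin{equation}\label{bound}
|\delta_L(\omega+i\gamma)|\le C\gamma^{-6}\exp[-2(1-\epsilon)\gamma L/w]
\end{equation}
for all $\omega$, all $L\ge2n_0$ and $0<\gamma\le\gamma_0$. The factor $1-\epsilon$ cannot in general be replaced by a number larger than one.}

The time $2L/w$ is the one needed by an electron and a hole to cover, between them, a round trip across the slab. The surface structure affects only the prefactor.

To prove the bound, we put the horizontal sides of the contour at ${\rm Im}\,E=\pm\gamma v_o/w$ and set $\kappa=(1-\epsilon)\gamma/w$. Let $F$ stand for $E$ or $E\pm z$, and let $C$ denote constants independent of $q,\omega,\gamma,L$. Hermiticity gives $\|G_S(F)\|\le C/\gamma$ on the contour. We also need a sharp estimate of the Combes--Thomas type \cite{CT}: for small $\gamma$,
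\begin{equation}\label{CTb}
\|[F-h(q,k+i\kappa')]^{-1}\|\le C/\gamma\qquad(|\kappa'|\le\kappa).
\end{equation}

If this were false, there would be a sequence with $\gamma\to0$ and unit vectors $\psi$ such that $[F-h(q,k+i\kappa')]\psi=o(\gamma)$. Along a subsequence $q,k,F,\psi$ converge, and the limit of $\psi$ is an eigenvector of $h(q,k)$. The imaginary part of the expectation value gives
\[
{\rm Im}\,F=\kappa'\,\psi^\dagger(\partial_kh)\psi+o(\gamma).
\]
By degenerate perturbation theory, $\psi^\dagger(\partial_kh)\psi$ tends to an average of the slopes of the bands which meet at the limiting energy. If $F=E\pm z$, then $|{\rm Im}\,F|\ge\gamma v_m/w$, and some slope must reach $v_m/(1-\epsilon)$ in modulus. If $F=E$, the limiting energy belongs to an occupied band and $E$ lies on a horizontal side, so an occupied band must reach the slope $v_o/(1-\epsilon)$. Both cases are impossible, and Eq.~(\ref{CTb}) follows.

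We now introduce
\[
N_S(\lambda)=\begin{pmatrix}E\pm z-H_S&\lambda P_S\\ \lambda P_S&E-H_S\end{pmatrix},\qquad
V_S=N_S-N_0,\qquad \Gamma=N_0^{-1},
\]
and the finite determinants $Z_S(\lambda)=\det(1+V_S\Gamma)$. Differentiating twice shows that the trace in Eq.~(\ref{contour}) equals $-\frac12\partial_\lambda^2\ln Z_S$ at $\lambda=0$. Since $V_{12}=V_1+V_2$, we have $1+V_{12}\Gamma=(1+V_1\Gamma)(1+V_2\Gamma)-V_1\Gamma V_2\Gamma$. Therefore
\begin{equation}\label{TGTG}
\frac{Z_{12}}{Z_1Z_2}=\det(1-T_1\Gamma T_2\Gamma),\qquad T_j=V_j-V_jN_j^{-1}V_j ,
\end{equation}
a factorization familiar from Casimir forces \cite{KK}.

Take $|\lambda|\le c_1\gamma$ with $c_1$ small. By a Neumann series, $\|N_j^{-1}\|\le C/\gamma$, and the Bloch matrix of $\Gamma$ obeys a bound like (\ref{CTb}). Shifting the $k$ integration by $\pm i\kappa$ then gives $\|\Gamma(n,n')\|\le C\gamma^{-1}e^{-\kappa|n-n'|}$. Each $T_j$ acts only on the layers of its own cut and has norm at most $C/\gamma$. Hence $T_1\Gamma T_2\Gamma$ can be replaced in Eq.~(\ref{TGTG}) by a matrix of fixed size, with norm at most $\eta=C\gamma^{-4}e^{-2\kappa L}$.

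If $\eta\le1/2$, the logarithm of (\ref{TGTG}) is analytic in $\lambda$ and $O(\eta)$. By Cauchy's inequality its second derivative at zero is $O(\eta/\gamma^2)$. If $\eta>1/2$, each trace in Eq.~(\ref{contour}) is $O(\gamma^{-2})$ because the rank is bounded, and so it is again $O(\eta/\gamma^2)$. The contour has bounded length, and Eq.~(\ref{incl}) yields (\ref{bound}). We prove the optimality of the exponent below, on the test case.

\medskip
Let us turn to the semi-infinite crystal, and ask whether the length $1/\gamma$ allowed by Eq.~(\ref{bound}) carries a sizable signal. We consider a critical point with the following properties.

(a) A conduction and a valence band are smooth, with constant degeneracy, near $(q_0,k_0)$. Their difference has there a critical point of any type, with energy $E_0$ and nonsingular Hessian. The transition is allowed, and the common normal velocity $v=\partial_kE_c=\partial_kE_v$ is positive, that is, directed into the crystal.

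(b) Near $q_0$ and near each of the two band energies, the propagating bulk waves depend smoothly on $(q,E)$ and have nonzero normal velocity. The $T$ matrix of the cut is finite there, so that no surface level falls exactly at these points.

(c) At $q_0$ and at these two energies, no other conduction wave has the same $k$ (modulo $2\pi$) as a valence wave. We allow one exception. The bulk may have a symmetry $(q,k)\to(q,-k)$ which preserves $P_0$ up to a sign, and the image pair at $-k_0$ is then present.

Such a symmetry exists for the (110) and (100) faces of zinc-blende crystals. It is a mirror in the first case, and a twofold rotation combined with time reversal in the second.

Let $M_\pm$ be the conduction--valence matrices of $P_0$ at $(q_0,\pm k_0)$. Let $r_c$ and $r_v$ be the amplitudes for reflection from $-k_0$ to $k_0$ in the two bands (matrices, if the bands are degenerate). We define
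\begin{equation}\label{rho}
\rho=\frac{\Tr(M_+^\dagger r_cM_-r_v^\dagger)}{\Tr(M_+^\dagger M_+)},
\end{equation}
and we put $\rho=0$ if there is no image pair. Current conservation gives $\|r_c\|,\|r_v\|\le1$, and the symmetry gives $\Tr M_-^\dagger M_-=\Tr M_+^\dagger M_+$. Hence $|\rho|\le1$ by the Schwarz inequality.

To isolate the critical point, we weight the resonant term of Eq.~(\ref{chi}) with $W=W_0(q)W_c(E_c)W_v(E_v)$. The three factors are smooth, have sufficiently small supports, and equal one near the critical values. We call the result $\chi_n^W$. No conservation of $k$ is imposed. In the bulk, the valley at $+k_0$ contributes
\begin{equation}\label{bulk}
\chi_+(z)=i\int_0^\infty e^{izt}C_+(t)\,dt,\qquad C_+(t)=A\,t^{-3/2}e^{-iE_0t}+O(t^{-5/2}),
\end{equation}
with $A\neq0$. This is the usual square-root singularity, written in the time domain.

To resolve the depth we use a smooth weight $\theta(x)$, $x\ge0$, with $|\theta^{(j)}(x)|\le C_j(1+x)^{-j}$ for all $j\ge0$. We put $\Theta(x)=\int_0^x\theta$ and $\theta_n=\Theta(n)-\Theta(n-1)$. Examples are $\theta=1$ and the smooth cutoffs $\theta(x/L)$, for which the $C_j$ can be chosen independent of $L\ge1$.

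{\bf Result 2.} {\it Under conditions (a)--(c),
\begin{equation}\label{depth}
\sum_{n\ge1}\theta_n(\chi_n^W-\chi_b^W)=-i(1-\rho)A\int_0^\infty t^{-3/2}\,\Theta(vt)\,e^{i(z-E_0)t}\,dt+O(1).
\end{equation}
The remainder is bounded uniformly in $\omega$ and $\gamma>0$, and the bound depends on $\theta$ only through the $C_j$. In particular, for $\theta=1$,}
\begin{equation}\label{law}
\alpha^W(z)=i\,v\,(1-\rho)\,\frac{d\chi_+}{dz}+O(1).
\end{equation}

For the proof we need the spectral density $D(E)=(i/2\pi)[G(E+i0)-G(E-i0)]$ of the cut crystal. Let $\phi_a(n)\propto e^{ik_an}$ be the propagating waves, normalized to unit current. We evaluate the bulk Green function by shifting the $k$ integration slightly off the real axis. By (b), $G_0(n,n')$ equals $-i\sum\phi_a(n)\phi_a(n')^\dagger$, summed over the waves which travel from $n'$ to $n$, plus a remainder. The remainder and its derivatives in $(q,E)$ decay exponentially with $|n-n'|$. Inserting this in $G=G_0+G_0TG_0$, where $T$ is smooth by (b), we obtain for $n,n'\ge1$
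\begin{equation}\label{D}
2\pi D(n,n')=\sum_a\phi_a(n)\phi_a(n')^\dagger+\sum_{a\ {\rm out},\ a'\ {\rm in}}\big[\phi_a(n)r_{aa'}\phi_{a'}(n')^\dagger+\phi_{a'}(n)r^*_{aa'}\phi_a(n')^\dagger\big]+\cdots .
\end{equation}
Here $r$ is the reflection matrix \cite{FL}, and outgoing waves move away from the surface. The first sum is exactly the bulk term. The omitted terms are finitely many products of a function of $n$ and a function of $n'$. At least one of the two decays exponentially, and any factor which does not is a propagating wave.

We write $\chi_n^W=i\int_0^\infty e^{izt}C_n(t)\,dt$, with
\[
C_n(t)=\sum_{n'}\Big\langle\iint dE\,dE'\,W\,e^{-i(E-E')t}\,\Tr\big[P^{(n)}D(E)P^{(n')}D(E')\big]\Big\rangle .
\]
The sum runs over $n'\ge1$ for the cut crystal, and over all $n'$ for the bulk function $C_b$. We have to estimate $Q(t)=\sum_n\theta_n(C_n-C_b)$. Integration by parts in the energies shows that the bulk terms of Eq.~(\ref{D}) decay rapidly in $|n-n'|$, and the others in $n+n'$. Thus the sums in $Q$ converge absolutely, with bounds polynomial in $t$, and only large $t$ needs study.

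Let $K(q,E,E')$ be the difference between the wavevectors of the conduction and valence waves near $+k_0$. We shall reduce $Q$ to sums of the form
\[
I_\pm(t)=\sum_{m\ge1}y(m)\int d^2q\,dE\,dE'\,B\,e^{\pm imK-i(E-E')t}.
\]
Here $B$ is smooth and supported where $W$ is, and $|y^{(j)}(m)|\le C_jm^{\nu-j}$ with $\nu=0$ or $1$. We claim that $I_-$ decays faster than any power of $t$, and that
\begin{equation}\label{lemma}
I_+(t)=c_0B_0\,y(vt)\,t^{-3/2}e^{-iE_0t}+O(t^{\nu-5/2}),
\end{equation}
where $B_0$ is the value of $B$ at the critical point and $c_0$ depends only on the bands.

Indeed, on a small support $\partial K/\partial E$ lies between $1/(2v)$ and $2/v$. Integration by parts in $E$ then disposes of $I_-$, and of the terms of $I_+$ with $m/t$ outside $(v/4,4v)$. We may therefore insert a smooth cutoff in $x=m/t$. Poisson's formula now replaces the sum by an integral, the other harmonics being nonstationary in $m$ because $|K|<\pi$. We change variables from $(E,E')$ to $K$ and the valence wavevector $k$. The result is $t$ times an integral over $(x,K,q,k)$, with phase
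\[
t\,[\,xK-E_c(q,k+K)+E_v(q,k)\,].
\]
Its only stationary point is $K=0$, $x=v$, $(q,k)=(q_0,k_0)$. The $x$ row and column of the Hessian have a single nonzero entry, so its determinant is, up to a sign, that of the Hessian of $E_c-E_v$. The factor $t^{-\nu}y(tx)$ has derivatives bounded uniformly in $t$. Stationary phase in five dimensions \cite{hormander} gives Eq.~(\ref{lemma}).

By Eq.~(\ref{D}), the trace in $C_n$ is a finite sum of products of a factor depending on $n$ and a factor depending on $n'$. Each factor either decays exponentially or is a plane wave, whose wavevector is the difference between a conduction and a valence wavevector. We call it resonant if this difference is $\pm K$. By (c), all other differences stay away from zero.

The sum over a nonresonant factor, with or without $\theta_n$, gives a smooth function of $(q,E,E')$. For plane waves this follows from repeated summation by parts, the sum being taken in the Abel sense. Terms with no resonant factor therefore decay rapidly in $t$. Terms with one resonant factor are of the form $I_\pm$ with $\nu=0$, and are $O(t^{-3/2})$.

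At most four terms have two resonant factors. In the first, both particles propagate directly in the valley $+k_0$. The bulk subtraction leaves only the missing layers $n'\le0$, which give
\[
-\sum_{n\ge1}\theta_n\sum_{n'\le0}e^{iK(n-n')}=-\sum_{m\ge1}\Theta(m)\,e^{iKm}.
\]
In the second, both are reflected from $-k_0$ to $k_0$, which gives
\[
\sum_{n,n'\ge1}\theta_n\,e^{iK(n+n')}=\sum_{m\ge1}[\Theta(m)-\theta_m]\,e^{iKm}.
\]
The other two follow by exchanging the valleys. They contain $e^{-iKm}$, so they are of type $I_-$. Without an image pair only the first term exists.

The amplitude $B$ of the first term is the one which gives $C_+(t)$ when $y=1$ and $m$ runs over all integers. The terms $m\le0$ are negligible, so $c_0B_0=A$. At the critical point, the ratio of the second amplitude to the first is $\rho$. Equation (\ref{lemma}) thus yields
\[
Q(t)=-(1-\rho)A\,\Theta(vt)\,t^{-3/2}e^{-iE_0t}+O(t^{-3/2}).
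\]
The remainder is integrable at large $t$, which proves Eq.~(\ref{depth}). Setting $\Theta(vt)=vt$ and differentiating Eq.~(\ref{bulk}) proves Eq.~(\ref{law}).

The physical picture is simple. A time $t$ after excitation, the outgoing pairs within a depth $vt$ have been replaced by reflected ones, whose polarization is multiplied by $\rho$. At $z=E_0+i0$, and for a cutoff $\theta$, the main term of Eq.~(\ref{depth}) is
\[
-2i(1-\rho)A\sqrt v\int_0^\infty\theta(x)\,x^{-1/2}\,dx .
\]
Hence the smoothly averaged disturbance decays only as $n^{-1/2}$. A finite broadening cuts it off at the depth $v/\gamma$, and the total grows as $\gamma^{-1/2}$. The effect disappears exactly when $\rho=1$, as for an ideal barrier which reflects both particles with the same phase. The estimate of DO misses it because their length is the inverse of the wavevectors themselves. The relevant length is the inverse of their difference $K$, which is small at saddle points too.

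\medskip
Result 2 concerns the transitions near one critical point. We now come to the test case, where we control all transitions, in the slab as well as in the half-space. Each site of a simple cubic lattice carries an empty $s$ orbital and three filled $p$ orbitals, which do not hybridize. The bands are $E_c=\Delta+\sum_ie_c(k_i)$ and $E_v=\sum_ie_v(k_i)$, with $\Delta$ large enough to open a gap. Light polarized along $i$ couples $p_i$ to $s$ on the same site, with unit strength. The bulk is optically isotropic.

We terminate each orbital by one of the rules $\psi(1-n)=\mp\psi(n)$. For the bands used below, this changes only the two outer layers and creates no surface levels. We take the even rule for $p_y$ and the odd rule for the other orbitals. The slab states are then the even or odd states of a ring of $2L$ layers under the reflection $\mathcal R:n\to1-n$.

Let $U_c=e^{-ie_ct}$ and $U_v=e^{ie_vt}$ act on the ring. Let $\sigma(n)$ be $+1$ for $1\le n\le L$ and $-1$ elsewhere. The overlap in the slab between an odd and an even state is the matrix element of $\sigma$ on the ring, and $\sigma$ anticommutes with $\mathcal R$. The resonant part of $X_L^i$ is therefore
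\[
i\int_0^\infty e^{i(z-\Delta)t}\,f(t)^2\,C^i(t)\,dt,\qquad f(t)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{-i[e_c(k)-e_v(k)]t},
\]
where
\begin{equation}\label{ring}
C^x=\tfrac12\Tr[(1-\mathcal R)U_cU_v],\qquad C^y=\tfrac12\Tr[(1-\mathcal R)U_c\sigma U_v\sigma].
\end{equation}

We first complete the proof of Result 1. Take $e_c=-v_m\cos k$ and $e_v=v_o\cos k$, with $v_o\le v_m$, and $z=\Delta+i\gamma$ with $\gamma$ small. Only $k=0,\pi$ contribute to $\Tr(\mathcal RU_cU_v)$, which is thus independent of $L$. Hence $X_L^x=\frac12\sum_kg(k)+{\rm const}$, where $k$ runs over the $2L$ ring wavevectors and
\[
g(k)=i\int_0^\infty e^{-\gamma t+iwt\cos k}J_0(wt)^2\,dt+g_{\rm ar}(k).
\]
The antiresonant part $g_{\rm ar}$ is analytic in a strip independent of $\gamma$. Let $g_j$ be the Fourier coefficients of $g$. Poisson's formula, with $g_0=\chi_b$ and $\delta_L\to0$, gives $\delta_L=2L\sum_{m\ge1}g_{2mL}$.

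The function $g$ is analytic for $|{\rm Im}\,k|<\kappa_*$, where $\sinh\kappa_*=\gamma/w$. As $k\to\pi/2+i\kappa_*$ vertically, $g(k)+g(k+\pi)$ diverges, because $\int_0^\infty J_0^2\,dt=\infty$. The Cauchy--Hadamard formula gives $\limsup|g_{2L}|^{1/L}=e^{-2\kappa_*}$, and the terms $m\ge2$ are exponentially smaller. Therefore
\[
\limsup_{L\to\infty}|\delta_L|^{1/L}=e^{-2\kappa_*}\ge e^{-2\gamma/w},
\]
and the exponent in Eq.~(\ref{bound}) is optimal.

Next we take $e_{c,v}(k)=-v\cos k\pm\frac u2\cos2k$, with $u,v>0$. Then $E_c-E_v=\Delta+u\sum_i\cos2k_i$, which has $M_1$ saddle points at the energy $\Delta-u$. The anisotropy per surface given by a slab is $a_L=(X_L^x-X_L^y)/2$, and the true one is $a_\infty=\alpha^x-\alpha^y$.

{\bf Result 3.} {\it At $z=\Delta-u+i\gamma$, uniformly for $L\ge4$ and $0<\gamma<u/2$,
\begin{equation}\label{slab}
a_L=\frac{(1+i)\,v}{2\pi u^{3/2}\gamma^{1/2}}\,\Phi\Big(\frac{\gamma L}{v}\Big)+O\Big(\ln^2\!L\,\ln\frac u\gamma\Big),\qquad
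\Phi(\ell)=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-\tau}}{\tau^{3/2}}\dist(\tau,2\ell\mathbb Z)\,d\tau .
\end{equation}
As $\gamma\to0$, the same formula gives $a_\infty$, with $\Phi=1$ and an error $O(\ln^3(u/\gamma))$.}

Here $\dist(\tau,2\ell\mathbb Z)$ is the distance from $\tau$ to the nearest multiple of $2\ell$. It is at most $\min(\tau,\ell)$ and equals $\tau$ for $\tau\le\ell$. Hence $\Phi<1$, $\Phi(\ell)\le4\sqrt{\ell/\pi}$, and $\Phi\to1$ exponentially for large $\ell$. As the lines become sharp, a slab with $L\ll v/\gamma$ recovers a vanishing fraction of the total anisotropy at the saddle point.

To prove Eq.~(\ref{slab}), we note that $f(t)=J_0(ut)$ and that
\begin{equation}\label{bessel}
J_0(ut)^2=\frac{1+\sin2ut}{\pi ut}+O(t^{-2}).
\end{equation}
A bounded error in $C^i(t)$ thus costs $O(\ln(u/\gamma))$ in $X^i_L$. The Fourier coefficients of $\sigma$ are nonzero for $K=\pi l/L\in(-\pi,\pi]$ with $l$ odd, and $|\sigma_K|=1/|L\sin(K/2)|$. They satisfy $\sum|\sigma_K|^2=1$ and $\sum|\sigma_K|=O(\ln L)$. The terms with $\mathcal R$ in Eq.~(\ref{ring}) can be dropped, since $|\Tr\mathcal RU_cU_v|\le2$ and
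\[
|\Tr\mathcal RU_c\sigma U_v\sigma|\le\sum_{k,k'}|\sigma_{k+k'}\sigma_{k-k'}|\le2\Big(\sum_K|\sigma_K|\Big)^2 .
\]

In the other terms we replace $\sum_k$ by $2L\int dk/2\pi$. After the time integration, the summand is $\mathcal G(z-\Delta-e_c(k+K)+e_v(k))$, with $\mathcal G(\zeta)=i\int_0^\infty e^{i\zeta t}J_0(ut)^2dt$. The error is at most its total variation in $k$. By Eq.~(\ref{bessel}),
\[
|\mathcal G'(\zeta)|\le C\sum_{x=0,\pm2u}|\zeta-x|^{-1}+C\ln(u/\gamma).
\]
The argument of $\mathcal G$ has bounded range and at most four monotonic pieces, so the variation is $O(\ln(u/\gamma))$. Within the stated error, $C^y-C^x$ may therefore be replaced by
\begin{equation}\label{Ksum}
L\sum_K|\sigma_K|^2\,[f(K,t)-f(0,t)],\qquad
f(K,t)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{-it[2v\sin(K/2)\sin k+u\cos K\cos2k]} .
\end{equation}
The function $f(K,t)$ is even in $K$, and $L|\sigma_K|^2\le\pi^2/(LK^2)$. Hence the sum is bounded for $t\le1$. The same steps, applied to the smooth antiresonant denominator, show that it contributes $O(\ln^2L)$.

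For small $K$ the phase in $f(K,t)$ has four nondegenerate stationary points. Two are at $k=\pm\pi/2$, with values $-u\pm vK+O(K^2)$. The other two have values $u+O(K^2)$. Each contributes its phase factor times $t^{-1/2}$ times an amplitude. The amplitudes have bounded $K$ derivatives and reach their limits with errors $O(1/t)$. With $\beta(t)=(2\pi ut)^{-1/2}e^{i(ut-\pi/4)}$, we find for $t\ge1$
\[
\big|f(K,t)-f(0,t)-\beta(t)(\cos vKt-1)\big|\le C\min\big(t^{1/2}K^2,\ t^{-1/2}+K^2\big).
\]
The first bound follows by symmetrizing in $K$ and expanding amplitudes and phases to first order. The second follows from $|f|\le Ct^{-1/2}$. When $K$ is not small, both follow from $|f|\le1$. We use the first for $|K|<t^{-1/2}$ and the second otherwise, and obtain an error $O(1)$ in Eq.~(\ref{Ksum}).

With a further error $O(1)$, we replace $L|\sigma_K|^2$ by $4/(LK^2)$ and extend the sum to all odd $l$. This gives the Fourier series of a triangular wave,
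\[
\sum_{l\ {\rm odd}}\frac{4L}{\pi^2l^2}\Big(\cos\frac{\pi lvt}{L}-1\Big)=-2\dist(vt,2L\mathbb Z).
\]
For every $\omega\ge0$ we have thus obtained
\begin{equation}
a_L=i\int_0^\infty e^{i(z-\Delta)t}J_0(ut)^2\,\beta(t)\dist(vt,2L\mathbb Z)\,dt+O\Big(\ln^2\!L\,\ln\frac u\gamma\Big).
\end{equation}
At $\omega=\Delta-u$ we insert Eq.~(\ref{bessel}) for $t\ge1$. Its remainder contributes $O(1)$, and so does the sine, after one integration by parts. The remaining term gives Eq.~(\ref{slab}). The statement on $a_\infty$ follows by taking $L\simeq(u/\gamma)^2$ and using Result 1.

This calculation also checks Eq.~(\ref{law}). One third of the $M_1$ points have normal velocity $+v$, with $\rho=1$ for $x$ polarization and $\rho=-1$ for $y$. Equation (\ref{law}) then predicts $a_\infty\simeq-\frac23iv\,d\chi_b/dz$. From $\chi_b\simeq i\int_0^\infty e^{i(z-\Delta)t}J_0(ut)^3dt$ one finds $d\chi_b/dz\simeq-3(2\pi u)^{-3/2}e^{-i\pi/4}\sqrt{\pi/\gamma}$, which reproduces the prefactor in Eq.~(\ref{slab}).

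\medskip
Our last point concerns the phenomenological model of DO. A layer of depth $d$, with extra broadening $\Delta\gamma$ and shift $\Delta\omega$, gives to first order $\alpha=id(\Delta\gamma+i\Delta\omega)\,d\chi_b/dz$. A quenching factor adds only a bounded term. Consider a star of equivalent critical points, and let $c_j$ be the fraction of the bulk singularity due to valley $j$ for the chosen polarization. If the valleys with $v_j>0$ satisfy (a)--(c), Eq.~(\ref{law}) fixes their contribution to the parameters:
\begin{equation}\label{param}
d\,(\Delta\gamma+i\Delta\omega)=\sum_{v_j>0}c_jv_j(1-\rho_j).
\end{equation}
Let $\bar v=\sum_{v_j>0}c_jv_j$, which is a bulk quantity. Since $|\rho_j|\le1$, the right side of Eq.~(\ref{param}) lies in the disk of center $\bar v$ and radius $\bar v$. Equivalently,
\begin{equation}
d\,(\Delta\gamma^2+\Delta\omega^2)\le2\bar v\,\Delta\gamma .
\end{equation}
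Whatever the surface structure, this mechanism cannot narrow a line or shift it without broadening it, and $d\,\Delta\gamma$ cannot exceed $2\bar v$.

\section{Summary and Conclusions}

We have proved that slab calculations of the surface optical response converge exponentially for all finite-range tight-binding semiconductors with nonmetallic surfaces, and we have found the optimal general exponent. The sufficient thickness is of order $w/\gamma$, up to a logarithm. No thickness independent of the broadening is sufficient in general.

At critical points with a common normal velocity, the termination disturbs the response down to the depth $v/\gamma$, unless $\rho=1$. This long-range disturbance has exactly the derivative-like lineshape. Its strength depends on the surface only through two reflection amplitudes, and in the solvable crystal it dominates the total anisotropy at a saddle point as $\gamma\to0$.

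We therefore agree with DO that derivative-like spectra follow from the nonconservation of normal momentum, with no change of lifetime. Their argument that the effect must be short-ranged at saddle points does not hold in general, and effects as deep as those considered after Ref.~\cite{UK} can occur. This need not conflict with their numerical results for GaAs. For an illustrative velocity of 1~eV\,\AA, the depth $v/\gamma$ is 10~\AA\ at $\gamma=0.1$~eV and reaches 100~\AA\ only at $\gamma=10$~meV. Convergence should thus be tested again whenever the broadening is reduced.

Some limits should be kept in mind. We have not evaluated $v$, $\rho$ or the constants of Eq.~(\ref{bound}) for a real material. Outside the solvable crystal, we have not determined the lineshapes due to surface states or to critical points with $v=0$. Equation (\ref{refl}) requires $v/\gamma$ to be small compared with the wavelength and penetration depth of light. Finally, excitonic and local-field effects, which matter in quantitative comparisons with experiment \cite{DO,grossmann}, are not included.

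\begin{thebibliography}{99}
\bibitem{rossow} U. Rossow, L. Mantese, and D. E. Aspnes, in {\it Proc. 23rd Int. Conf. on the Physics of Semiconductors} (World Scientific, 1996), p. 831.
\bibitem{UK} K. Uwai and N. Kobayashi, Phys. Rev. Lett. {\bf 78}, 959 (1997).
\bibitem{DO} R. Del Sole and G. Onida, {\it Surface versus crystal-termination effects in the optical properties of surfaces}, Phys. Rev. B {\bf 60}, 5523 (1999).
\bibitem{schmidt} W. G. Schmidt, F. Bechstedt, and J. Bernholc, J. Vac. Sci. Technol. B {\bf 18}, 2215 (2000).
\bibitem{castillo} C. Castillo, B. S. Mendoza, W. G. Schmidt, P. H. Hahn, and F. Bechstedt, Phys. Rev. B {\bf 68}, 041310(R) (2003).
\bibitem{grossmann} M. Gro{\ss}mann, K. D. Hanke, C. Y. Bohlemann, A. Paszuk, T. Hannappel, W. G. Schmidt, and E. Runge, Commun. Mater. {\bf 7}, 83 (2026).
\bibitem{DL} M.-S. Dupuy and A. Levitt, arXiv:2102.09841.
\bibitem{wang} Z. Wang, M. Foss-Feig, and K. R. A. Hazzard, arXiv:2009.12032.
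\bibitem{bulanchuk} P. Bulanchuk, arXiv:1907.12712.
\bibitem{delsole} R. Del Sole, J. Phys. C {\bf 8}, 2971 (1975).
\bibitem{braginsky} L. Braginsky, arXiv:cond-mat/9705004; arXiv:cond-mat/9909444.
\bibitem{mantese} L. Mantese, K. A. Bell, D. E. Aspnes, and U. Rossow, Phys. Lett. A {\bf 253}, 93 (1999); D. E. Aspnes, L. Mantese, K. A. Bell, and U. Rossow, AVS 45th International Symposium, paper SS-ThP1 (1998).
\bibitem{fuchs} K. Fuchs, Proc. Cambridge Philos. Soc. {\bf 34}, 100 (1938).
\bibitem{schuurmans} M. F. H. Schuurmans, J. Phys. (Paris) {\bf 37}, 469 (1976).
\bibitem{MA} J. D. E. McIntyre and D. E. Aspnes, Surf. Sci. {\bf 24}, 417 (1971).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{KK} O. Kenneth and I. Klich, Phys. Rev. Lett. {\bf 97}, 160401 (2006).
\bibitem{FL} D. S. Fisher and P. A. Lee, Phys. Rev. B {\bf 23}, 6851 (1981).
\bibitem{hormander} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Sec. 7.7. We use the following statement. Let the real phase $\varphi$ have a single critical point $x_0$ on the compact support of the smooth function $B$ in $\mathbb R^N$, with nonsingular Hessian $\varphi''$ of signature $s$. Then $\int Be^{it\varphi}dx=(2\pi/t)^{N/2}|\det\varphi''|^{-1/2}e^{i\pi s/4+it\varphi(x_0)}B(x_0)+O(t^{-N/2-1})$. The error is controlled by finitely many derivatives of $B$, and the expansion is uniform and differentiable in smooth parameters.
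\end{thebibliography}
\end{document}
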